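# Closed Form of the 11D Linearized Superfields at All Orders in θ, and Exponential Vertex Operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amplitude computations with 11D superparticles require the θ-expansions of the superfields of linearized 11D supergravity. These are available as recursion relations, or as series in the powers of a matrix operator, and have been evaluated only at low orders. We solve the recursion of Ben-Shahar and Guillen in closed form for all 256 polarizations. The field strengths are a Gaussian in θ times an explicit polynomial, and the potentials are elementary integrals of the same expression. Every expansion stops by order $\theta^{19}$, and the vielbein perturbation $h_{ab}$ stops exactly at $\theta^{18}$. The ghost number three pure spinor vertex operator is BRST-equivalent to a single Gaussian term. The covariant superparticle vertex is the exponential of a super-Poincaré charge, which proves its gauge invariance for the whole multiplet without light-cone kinematics.

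## 1. Introduction

Particles and membranes couple to 11D supergravity [1] through the superfields of its on-shell superspace formulation [2]. In the pure spinor formalism [3], the linearized superfields define vertex operators of ghost number three, one [4] and zero [5], from which tree amplitudes have recently been built [5]. Component results depend on the expansion of these superfields in 32 fermionic coordinates.

Gauge completion gives this expansion to order $\theta^2$ [6]. Tsimpis [7] reached $\theta^5$ in the nonlinear theory. He also expressed all orders of the linearized theory through powers of a matrix-valued operator quadratic in θ, which remain to be evaluated. Ben-Shahar and Guillen [8] derived recursion relations for the superfields of the pure spinor formalism in Harnad-Shnider-like gauges [9]. They iterated them to $\theta^5$, and to $\theta^7$ for the ghost number three vertex. They also proposed a covariant superparticle vertex and matched its bosonic part to the operators of Green, Gutperle and Kwon [10], in light-cone gauge with $k^+=0$.

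In this paper we solve these recursion relations completely. The simplest example is a graviton of momentum $k$ and polarization $\epsilon_a\epsilon_b$, with ε null. For any null vector $z$ orthogonal to $k$, we find

$$
z^az^b\,h_{ab}(x,\theta)=(\epsilon\cdot z)^2\exp\left[k\cdot x+\frac{(\theta\gamma^z\gamma^\epsilon\gamma^k\theta)}{4\,\epsilon\cdot z}\right],\qquad \gamma^k\equiv k_a\gamma^a .
\tag{1.1}
$$

We extend this to free indices, to all states, and to all the $h$-, Ω- and $C$-superfields. We then bound the length of each expansion and put two vertex operators in exponential form.

Several ingredients come from earlier work. The description of the physical multiplet by sixteen fermionic coordinates, or by an $SO(7)$ chiral superfield in eight, appears in [10–13]. Bandos [13] showed that contraction with null vectors produces such a superfield, and Metsaev [11] gave a light-cone superfield form of the superparticle vertex. The reconstruction of potentials from field strengths follows [7, 9]. Section 5.1 is an 11D counterpart of the light-cone gauge vertex of [14]. Exponentials of a Lorentz generator divided by $\epsilon\cdot P$ are familiar from three-point amplitudes of spinning particles [15]. The new results are the explicit solution of the covariant recursion, the termination orders of the potentials, and the two all-order vertex formulas.

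Section 2 states the equations. Section 3 solves them for the field strengths, and section 4 for the potentials. Section 5 treats the vertex operators, and section 6 discusses what remains open. Conventions and a component calculation are given in two appendices.

## 2. Linearized equations of motion in superspace

### 2.1. Equations in form notation

Let $\lambda=d\theta$ and $\Pi^a=dx^a+\frac12(\theta\gamma^a\lambda)$ be the flat frame. Forms are graded separately by degree and by Grassmann parity. Thus the $\lambda^\alpha$ commute with each other and anticommute with θ and Π.

We collect the perturbations of the vielbein in the one-forms

$$
h^a=\Pi^bh_b{}^a+\lambda^\beta h_\beta{}^a,\qquad \chi^\alpha=\Pi^bh_b{}^\alpha+\lambda^\beta h_\beta{}^\alpha ,
$$

and write $\chi_b$ for the spinor $h_b{}^\alpha$. The connection is $\Omega_{ab}$, with $\hat\Omega=\Omega_{ab}\gamma^{ab}$, and the three-form perturbation is $C$. The constraints of [2] linearize to

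$$
\begin{aligned}
dh^a+\Omega^a{}_b\Pi^b&=(\lambda\gamma^a\chi),\\
d\chi+\tfrac14\hat\Omega\lambda&=-\Pi^a\mathcal T_a\lambda+\tfrac12\Pi^a\Pi^bT_{ab},\\
d\Omega_{ab}&=\tfrac12\Pi^c\Pi^dR_{cdab}+\Pi^c(\lambda\mathcal S_{cab})-(\lambda\mathcal R_{ab}\lambda),\\
dC&=\tfrac1{24}\Pi^a\Pi^b\Pi^c\Pi^dH_{abcd}-\tfrac12(\lambda\gamma_{ab}\chi)\Pi^a\Pi^b-\tfrac12(\lambda\gamma_{ab}\lambda)h^a\Pi^b ,
\end{aligned}
\tag{2.1}
$$

where

$$
\begin{aligned}
\mathcal T_a&=\tfrac1{288}\big(\gamma_a{}^{bcde}-8\delta_a^b\gamma^{cde}\big)H_{bcde},\\
\mathcal R_{ab}&=\tfrac1{288}\big(\gamma_{ab}{}^{cdef}H_{cdef}+24\gamma^{cd}H_{abcd}\big),\\
\mathcal S_{cab}&=\tfrac12\big(\gamma_aT_{cb}-\gamma_bT_{ca}+\gamma_cT_{ab}\big).
\end{aligned}
\tag{2.2}
$$

In components this is the system studied in [8], up to convention-dependent signs. We use two standard facts [1, 2]. Every solution of the linearized component equations extends to a solution of (2.1). The supersymmetry transformations close on such solutions into translations and gauge transformations.

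### 2.2. Harnad-Shnider-like gauges

Let ι be contraction with $\theta^\alpha\partial/\partial\theta^\alpha$, so that $\iota\lambda=\theta$ and $\iota\Pi=0$. The gauge of [8] is $\iota h^a=\iota\chi=\iota\Omega_{ab}=\iota C=0$. With $L=\iota d+d\iota$, contracting (2.1) gives

$$
\begin{aligned}
Lh^a&=(\theta\gamma^a\chi),\\
L\chi&=\tfrac14\hat\Omega\theta+\Pi^a\mathcal T_a\theta,\\
L\Omega_{ab}&=-\Pi^c(\theta\mathcal S_{cab})-2(\theta\mathcal R_{ab}\lambda),\\
LC&=-\tfrac12(\theta\gamma_{ab}\chi)\Pi^a\Pi^b-(\theta\gamma_{ab}\lambda)h^a\Pi^b .
\end{aligned}
\tag{2.3}
$$

These are the recursion relations to be solved. They have a unique solution for given component fields at $\theta=0$.

Let $D$ count powers of θ. The terms of (2.3) without λ give a closed subsystem,

$$
Dh_{ab}=(\theta\gamma_b\chi_a),\qquad D\chi_a=\tfrac14\Omega_{abc}\gamma^{bc}\theta+\mathcal T_a\theta,\qquad DC_{abc}=-3(\theta\gamma_{[ab}\chi_{c]}).
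\tag{2.4}
$$

Here $H_{abcd}=4\partial_{[a}C_{bcd]}$, and $\Omega_{abc}$ is the torsion-free connection of $h_{ab}$. The right-hand sides are supersymmetry transformations with parameter θ. Hence each order in θ of $(h_{ab},\chi_a,C_{abc})$ solves the component field equations.

## 3. Closed form of the field strengths

### 3.1. The physical multiplet

We consider plane waves $e^{k\cdot x}$ with complex $k\ne0$ and $k^2=0$, and omit the exponential until section 5. Indices $i,j,l$ refer to the nine-dimensional space $W=k^\perp/k$. The space $S=\ker\gamma^k$ is its 16-component spinor representation, with the bilinear form

$$
\langle\gamma^k\theta,\eta\rangle=(\theta\eta),\qquad \eta\in S .
$$

Modulo gauge transformations, a component solution is a triple $\Phi=(e_{ij},\psi_i,c_{ijl})$ in the $\mathbf{44}+\mathbf{128}+\mathbf{84}$. Here $e$ is symmetric and traceless, $c$ is antisymmetric, and $\psi_i\in S$ obeys $\gamma^i\psi_i=0$.

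Applying this reduction at each order in θ defines a superfield $\Phi(\theta)$. It determines the field strengths:

$$
T_{ab}=2k_{[a}\psi_{b]},\qquad H_{abcd}=4k_{[a}c_{bcd]},
\tag{3.1}
$$

and $R_{abcd}$ is the linearized Riemann tensor of $e$.

Put $\xi=\gamma^k\theta$. Inserting $\Omega_{abc}=k_ce_{ab}-k_be_{ac}$ and (A.2) in (2.4) gives $D\Phi=\delta(\xi)\Phi$. For anticommuting $\eta\in S$, the linear map $\delta(\eta)$ is

$$
\delta(\eta)(e,\psi,c)=\Big(\langle\eta,\gamma_{(i}\psi_{j)}\rangle,\ \ \tfrac12e_{ij}\gamma^j\eta+M_i\eta,\ \ -3\langle\eta,\gamma_{[ij}\psi_{l]}\rangle\Big),
\tag{3.2}
$$

where $M_i=\frac1{24}(3\hat c\gamma_i+\gamma_i\hat c)$ and $\hat c=\frac16c_{ijl}\gamma^{ijl}$. Therefore $\Phi(\theta)=e^{\delta(\xi)}\Phi(0)$.

Closure of the supersymmetry algebra says that

$$
[\delta(\eta_1),\delta(\eta_2)]=\langle\eta_1,\eta_2\rangle .
\tag{3.3}
$$

The normalization is fixed by acting on $e$, where the commutator equals $\frac12e_{l(j}\langle\eta_1,\{\gamma_{i)},\gamma^l\}\eta_2\rangle$. The 256 polarizations thus form the irreducible module of a Clifford algebra with sixteen generators. Since the commutator is central,

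$$
e^{\delta(\eta_1)}e^{\delta(\eta_2)}=e^{\frac12\langle\eta_1,\eta_2\rangle}e^{\delta(\eta_1+\eta_2)},\qquad
\delta(\eta)\Phi=\big(\eta\cdot\partial_\xi+\tfrac12\langle\eta,\xi\rangle\big)\Phi .
\tag{3.4}
$$

### 3.2. Gaussian form

Choose null vectors $\epsilon,\bar\epsilon\in W$ with $\epsilon\cdot\bar\epsilon=1$, and write $\bar\gamma=\gamma^{\bar\epsilon}$. Let $|\epsilon\rangle$ be the graviton $e_{ij}=\epsilon_i\epsilon_j$. By (3.2), $\delta(\eta)|\epsilon\rangle$ is the gravitino $\frac12\epsilon_i\gamma^\epsilon\eta$. It vanishes when η lies in the eight-dimensional space $S_+=S\cap\ker\gamma^\epsilon$, so $|\epsilon\rangle$ is a Fock vacuum.

For anticommuting $u\in S_+$, define

$$
F(u)=e^{\delta(\bar\gamma u)}|\epsilon\rangle .
$$

The $2^8$ coefficients in the expansion of $F(u)$ are a basis of all polarizations. It is therefore enough to find the superfield $\Phi(\theta;u)$ with initial value $F(u)$.

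Decompose $\xi=\bar\gamma\rho+\xi_+$, where $\rho=\frac12\gamma^\epsilon\gamma^k\theta$ and $\xi_+$ both lie in $S_+$. Use (3.4) to move $e^{\delta(\xi_+)}$ onto the vacuum. The result is

$$
\boxed{\ \Phi(\theta;u)=e^{\kappa+(\theta\bar\gamma u)}\,F(\rho+u),\qquad \kappa=\tfrac14(\theta\bar\gamma\gamma^\epsilon\gamma^k\theta).\ }
\tag{3.5}
$$

To describe $F$, introduce the bilinears

$$
v_i(\rho)=\tfrac12\langle\bar\gamma\rho,\gamma_i\rho\rangle,\qquad B_{ij}(\rho)=-\tfrac12\langle\bar\gamma\rho,\gamma_{ij}\rho\rangle .
\tag{3.6}
$$

Both are orthogonal to ε and $\bar\epsilon$.

Assign helicity $+1$ to ε and $-1$ to $\bar\epsilon$. The term of order $m$ in $F$ has helicity $2-m/2$. For $w_1,w_2$ orthogonal to ε and $\bar\epsilon$, the projections

$$
e(\bar\epsilon,\bar\epsilon),\qquad \bar\gamma\psi(\bar\epsilon),\qquad c(\bar\epsilon,w_1,w_2)
$$

select helicities $2$, $\frac32$ and $1$. They therefore receive contributions only from $m=0,1,2$, respectively. By (3.2) their values on $F(\rho)$ are $1$, $\bar\gamma\rho$ and $B(w_1,w_2)$.

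Now the superfield $\Phi(\theta;0)=e^{\delta(\xi)}|\epsilon\rangle$ does not depend on $\bar\epsilon$. Given any null $z\in W$ with $s=\epsilon\cdot z\neq0$, we may therefore evaluate it with the choice $\bar\epsilon=z/s$. This gives its three projections along $z$, and in particular (1.1).

To restore $u$, apply (3.4) with $\eta=\bar\gamma u$. This shifts $\xi\to\xi+\eta$ and multiplies by $e^{\frac12\langle\xi,\eta\rangle}$. The terms in the exponent linear in η combine as

$$
\frac{\langle\eta,\gamma^z\gamma^\epsilon\xi\rangle+\langle\xi,\gamma^z\gamma^\epsilon\eta\rangle}{4s}+\frac{\langle\xi,\eta\rangle}2=\frac{(\theta\gamma^zu)}s .
$$

Define

$$
\varrho=\rho+u,\qquad X(z)=\tfrac14(\theta\gamma^z\gamma^\epsilon\gamma^k\theta)+(\theta\gamma^zu)+z\cdot v(u).
\tag{3.7}
$$

For $w_1,w_2$ orthogonal to $z$ and ε, we obtain

$$
\boxed{\ 
\begin{aligned}
e(z,z)&=s^2\,e^{X(z)/s},\\
\gamma^z\psi(z)&=s\,\gamma^z\varrho\;e^{X(z)/s},\\
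c(z,w_1,w_2)&=s\,B(\varrho)(w_1,w_2)\;e^{X(z)/s}.
\end{aligned}\ }
\tag{3.8}
$$

The left-hand sides are polynomial in $z$, so the apparent poles at $s=0$ cancel.

### 3.3. Free indices

The first line of (3.8) determines the graviton component of $F$. The other components then follow from (3.2) and (3.4). This calculation is carried out in Appendix B. With $b_i=B_{ij}v^j$, the components of $F(\rho)$ are

$$
\boxed{\ 
\begin{aligned}
F^{e}_{ij}&=\epsilon_i\epsilon_j+\epsilon_{(i}v_{j)}+\tfrac12v_iv_j-\tfrac1{18}v^2\delta_{ij}-\tfrac19v^2\,\bar\epsilon_{(i}v_{j)}+\tfrac1{126}(v^2)^2\,\bar\epsilon_i\bar\epsilon_j ,\\
F^{\psi}_j&=\Big[\epsilon_j+v_j-\tfrac19\gamma_j\gamma^v-\tfrac19\big(v_j\bar\gamma\gamma^v+v^2\bar\epsilon_j\big)+\tfrac1{63}v^2\bar\epsilon_j\bar\gamma\gamma^v\Big]\rho ,\\
F^{c}&=\epsilon\wedge B+\tfrac13v\wedge B-\tfrac16\bar\epsilon\wedge\epsilon\wedge b-\tfrac1{27}\bar\epsilon\wedge\big(v^2B+2v\wedge b\big).
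\end{aligned}\ }
\tag{3.9}
$$

Equations (3.1), (3.5) and (3.9) give every order in θ of every field strength, for every polarization.

## 4. Superspace expansions of the potentials

### 4.1. The $h$-, Ω- and $C$-superfields

Let a subscript $t$ denote the pull-back of a form under $\theta\to t\theta$ at fixed $x$. For any form $A$, we have $t\,\partial_tA_t=(LA)_t$. The frame pulls back to

$$
\Pi_t^a=\Pi^a+g(t)\beta^a,\qquad \beta^a=(\theta\gamma^a\lambda),\qquad g(t)=-\tfrac12(1-t^2).
$$

The initial values $h_0,\chi_0,\Omega_0,C_0$ are the component fields, written as forms in $dx^a=\Pi_0^a$. The sources in (2.3) are

$$
\begin{aligned}
\sigma_{ab}(t)&=-\Pi_t^c\big(\theta\,\mathcal S_{cab}(t\theta)\big)-2t\big(\theta\,\mathcal R_{ab}(t\theta)\lambda\big),\\
\tau(t)&=\Pi^a_t\,\mathcal T_a(t\theta)\,\theta .
\end{aligned}
\tag{4.1}
$$

They are now known explicitly, because $\Phi(t\theta;u)=e^{t^2\kappa+t(\theta\bar\gamma u)}F(t\rho+u)$.

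Integrating (2.3) in the order $\Omega,\chi,h,C$ gives

$$
\begin{aligned}
(\Omega_{ab})_t&=(\Omega_{ab})_0+\int_0^t\!dr\,\sigma_{ab}(r),\\
\chi_t&=\chi_0+\tfrac t4\hat\Omega_0\theta+\int_0^t\!dr\Big[\tau(r)+\tfrac{t-r}4\hat\sigma(r)\theta\Big],\\
h^a_t&=h^a_0+\Big(\theta\gamma^a\Big[t\chi_0+\tfrac{t^2}8\hat\Omega_0\theta+\int_0^t\!dr\big((t-r)\tau(r)+\tfrac{(t-r)^2}8\hat\sigma(r)\theta\big)\Big]\Big),\\
C&=C_0-\int_0^1\!dt\Big[\tfrac12(\theta\gamma_{ab}\chi_t)\Pi^a_t\Pi^b_t+t\,(\theta\gamma_{ab}\lambda)h^a_t\Pi^b_t\Big],
\end{aligned}
\tag{4.2}
$$

where $\hat\sigma=\sigma_{ab}\gamma^{ab}$. Each superfield of [8] is a coefficient of Π's and λ's in (4.2) at $t=1$. All integrands are polynomials in the integration variables.

The ghost number three vertex is $U^{(3)}=C|_{\Pi=0}$. In this case the integrals collapse to one. Set $\Pi=0$, so that $\Pi_t=g\beta$, and define

$$
K[\chi]=(\theta\gamma_{ab}\chi)\beta^a\beta^b-(\theta\gamma_{ab}\lambda)(\theta\gamma^a\chi)\beta^b .
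$$

Since $\int_r^1t\,g\,dt=-\frac12g(r)^2$, the terms of $C$ involving χ combine into $-\frac12\int_0^1g^2K[\chi_t]\,dt$. Inserting $\chi_t$ yields

$$
U^{(3)}=C_0+\tfrac18(\theta\gamma_{ab}\lambda)h_0^a\beta^b-K\Big[\tfrac1{15}\chi_0+\tfrac1{192}\hat\Omega_0\theta+\int_0^1\!dt\,\big(\tfrac12G_1\tau+\tfrac18G_2\hat\sigma\theta\big)\Big],
\tag{4.3}
$$

with

$$
G_1=\int_t^1g^2=\frac{(1-t)^3(3t^2+9t+8)}{60},\qquad G_2=\int_t^1G_1=\frac{(1-t)^4(t^2+4t+5)}{120}.
$$

The vertex in [8] is normalized as $3!\,U^{(3)}$. The lowest orders of (4.3) reproduce the magnitudes $\frac18,\frac38,\frac15,\frac1{32},\frac{11}{192}$ of the coefficients displayed there. For the remaining $\theta^5$ terms, which contain $\mathcal R$, both (4.3) and the recursion of [8] give an overall factor $\frac1{768}$ in that paper's normalization. The expansion printed there has $\frac1{3072}$.

### 4.2. Termination of the expansions

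Choose a null vector $n$ with $n\cdot k=1$, and identify $W$ with the space orthogonal to $k$ and $n$. Split

$$
\theta=\tfrac12\gamma^n\xi+\zeta,\qquad \zeta=\tfrac12\gamma^k\gamma^n\theta\in S .
$$

Pure gauge initial data have $\sigma=\tau=0$, so by (4.2) they contribute only up to $\theta^5$. We may therefore take the initial data to be transverse.

Combine the dilatation $x\to rx$, $\theta\to r^{1/2}\theta$ with the boost in the $(k,n)$ plane that leaves $k\cdot x$ fixed overall. The resulting weights of the coordinates and basis forms are:

| weight 0 | weight 1 | weight 2 |
|---|---|---|
| $k\cdot x,\ \xi,\ k\cdot\Pi,\ d\xi$ | $x^i,\ \zeta,\ \Pi^i,\ d\zeta$ | $n\cdot x,\ n\cdot\Pi$ |

Equations (2.3) are covariant when $h^a,\chi,\Omega_{ab},C$ have dilatation weights $1,\frac12,0,3$. After including the boost, the Lorentz components of $h^a$ have weight at most 2, those of χ and Ω have weight at most 1, and $C$ has weight 3.

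The transverse initial data are homogeneous with these weights. For instance, $h_0^i=e^i{}_jdx^j$ has weight 1. By uniqueness, the whole solution is homogeneous.

It follows that the degree in ζ of any coefficient equals the weight of the field minus the weight of the basis forms it multiplies. Only one $\Pi^a$ has weight zero, so products of two and three Π's have weight at least 1 and 2. The degree in ξ is at most 16, and Φ depends on ξ alone. We conclude that the orders in θ are bounded as follows.

| superfields | highest possible order |
|---|---|
| $H_{abcd},\ T_{ab},\ R_{abcd}$ | 16 |
| $\Omega_{abc},\ \Omega_{\alpha bc},\ h_a{}^\beta,\ h_\alpha{}^\beta,\ C_{abc}$ | 17 |
| $h_{ab},\ h_\alpha{}^b,\ C_{\alpha ab}$ | 18 |
| $C_{\alpha\beta a},\ C_{\alpha\beta\gamma}$ | 19 |

We now show that the bounds are attained for the field strengths and for $\Omega_{abc}$, $h_a{}^\beta$ and $h_{ab}$. Superscripts in parentheses denote orders in θ.

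The product of all sixteen Clifford generators in an orthonormal basis is invertible and anticommutes with each generator. By irreducibility it is a nonzero multiple of fermion parity. Hence

$$
\Phi^{(16)}=\Upsilon\,(-1)^{\rm F}\Phi(0),\qquad \langle\eta,\xi\rangle\,\Phi^{(15)}=2\,\delta(\eta)\Phi^{(16)},
\tag{4.4}
$$

where Υ is a nonzero multiple of $\xi^1\cdots\xi^{16}$. The second relation is the order 16 part of (3.4). The first settles the claim for the field strengths.

For $\eta\in S$ we have $(\theta\gamma^n\eta)=-2\langle\zeta,\eta\rangle$. Equation (2.3) then gives

$$
D\Omega_{nnj}=2\langle\zeta,\psi_j\rangle,\qquad D\Omega_{nij}=-\langle\xi,\gamma_{[i}\psi_{j]}\rangle ,
\tag{4.5}
$$

where an index $n$ denotes contraction with $n^a$. The components of $\Omega_{nbc}$ contracted with $k$ vanish. For a gravitino, $\Omega_{nnj}^{(17)}=\frac2{17}\langle\zeta,\psi_j^{(16)}\rangle$ is nonzero.

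Next take a three-form polarization. Using (2.4) twice, together with (A.2),

$$
18\cdot17\;h_{nn}^{(18)}=\langle\zeta,\gamma^j\xi\rangle\,\Omega^{(16)}_{nnj}-\tfrac12\langle\zeta,\gamma^{ij}\zeta\rangle\,\Omega^{(16)}_{nij}+\tfrac12\langle\zeta,\hat c^{(16)}\zeta\rangle .
$$

The coefficient of Υ in $\Omega^{(16)}_{nij}$ is an equivariant map from the $\mathbf{84}$ to the $\mathbf{36}$, so it vanishes. By (4.4) and (4.5), the first term equals $\frac14\Upsilon\langle\zeta,M_j\gamma^j\zeta\rangle$, with $M_j$ evaluated at $\theta=0$. Since $\gamma_j\hat c\gamma^j=-3\hat c$, we have $M_j\gamma^j=\hat c$. Therefore

$$
h_{nn}^{(18)}=\tfrac1{408}\,\Upsilon\,\langle\zeta,\hat c(0)\zeta\rangle\neq0 .
\tag{4.6}
$$

By (2.4), this also forces $h_a{}^\beta$ to be nonzero at order 17.

## 5. Vertex operators in exponential form

### 5.1. The ghost number three vertex

The relations $\Pi^a=0$ and $(\lambda\gamma^a\lambda)=0$ are preserved by $d$. Modulo these relations, $d$ is the pure spinor BRST operator $Q$ and $C$ is $U^{(3)}$. We write $\simeq$ for equality modulo the relations and $Q$-exact terms.

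Let $\iota_n$ be contraction with $n\cdot\partial_x$. On plane waves $d\iota_n+\iota_nd=1$, so every form $A$ obeys $A\simeq\iota_ndA$. Define the $Q$-closed vector $z_a=(\lambda\gamma_{ab}\lambda)n^b$. The Fierz identity (A.1) gives $\gamma^z\lambda=0$, and hence $z^2=0$.

Applying $A\simeq\iota_ndA$ to $C$, $h^a$ and $\Omega_{ab}$ in turn, and using (2.1), we find

$$
U^{(3)}\simeq\tfrac12z_ah^a\simeq\tfrac12z^an^b\,\Omega_{ab}\simeq\tfrac12z^an^bn^c(\lambda\mathcal S_{cab})=-\tfrac12z^an^b(\lambda\gamma^nT_{ba}).
\tag{5.1}
$$

In the second step, the term $(\lambda\gamma^z\iota_n\chi)$ vanishes.

Since $n\cdot z=0$, we can write $z=z_\perp+(k\cdot z)n$ with $z_\perp\in W$. The last expression in (5.1) is then $-\frac12(\lambda\gamma^n\psi(z_\perp))$. Moreover $z_\perp^2=0$ and $\gamma^{z_\perp}\gamma^n\lambda=0$.

For generic pure λ, the spinor $\gamma^n\lambda$ therefore lies in the image of $\gamma^{z_\perp}$. Only the projection $\gamma^{z_\perp}\psi(z_\perp)$ enters, and it is given by (3.8). Thus

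$$
\boxed{\ U^{(3)}\simeq-\tfrac12\,s\,(\lambda\gamma^n\varrho)\,\exp\!\Big[k\cdot x+\frac{X(z_\perp)}s\Big],\qquad s=\epsilon\cdot z_\perp .\ }
\tag{5.2}
$$

This single term represents the BRST classes of all 256 states. By (5.1) it is polynomial in λ.

### 5.2. The covariant vertex

The 11D $\mathcal{ABC}$ superparticle of [8], modelled on Siegel's [16], has coordinates $(x,\theta)$ and momenta $(P,p)$. In this subsection $d=p+\frac12\gamma^P\theta$ denotes the supersymmetric fermionic momentum. The first-class constraints and the vertex proposed in [8] are

$$
\mathcal A=P^2,\qquad\mathcal B=\gamma^Pd,\qquad\mathcal C_{\alpha\beta}=d_{[\alpha}d_{\beta]},\qquad
V=P^aP^bh_{ab}+P^a(d\,\chi_a).
\tag{5.3}
$$

The bracket of $\mathcal A$ with $V$ is proportional to $(k\cdot P)V$. The vertex must therefore be considered at $k\cdot P=0$, which is the mass-shell condition after emission. We write $\approx$ for equality modulo $\mathcal A,\mathcal B,\mathcal C$ and $k\cdot P$, in the region $s=\epsilon\cdot P\ne0$.

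Modulo these conditions, $P$ is a null vector orthogonal to $k$. The pure gauge parts of $h_{ab}$ and $\chi_a$ drop out of $V$. The constraint $\mathcal B$ places $d$ in the image of $\gamma^P$, so only $\gamma^P\psi(P)$ contributes. Equation (3.8) with $z=P$ gives

$$
V\approx\big[s^2+s\,(d\varrho)\big]\,e^{k\cdot x+X(P)/s}\approx s^2\exp\Big[k\cdot x+\frac{X(P)+(d\varrho)}s\Big].
\tag{5.4}
$$

The second step holds because $\mathcal C$ removes all terms with two or more $d$'s.

The Noether charges of the Lorentz transformation with parameter $\epsilon_ak_b-k_a\epsilon_b$, and of supersymmetry with parameter $u$, are

$$
\begin{aligned}
J&=(\epsilon\cdot P)(k\cdot x)-(k\cdot P)(\epsilon\cdot x)+\tfrac12(p\gamma^\epsilon\gamma^k\theta),\\
q(u)&=(pu)+\tfrac12(\theta\gamma^Pu).
\end{aligned}
$$

Eliminating $p$ in favour of $d$ shows that

$$
J+q(u)+P\cdot v(u)\approx s\,k\cdot x+X(P)+(d\varrho).
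$$

Comparison with (5.4) gives

$$
\boxed{\ V\approx(\epsilon\cdot P)^2\exp\left[\frac{J+q(u)+P\cdot v(u)}{\epsilon\cdot P}\right].\ }
\tag{5.5}
$$

Gauge invariance follows at once. The constraints commute with $P$ and $q(u)$, and $J$ rotates them into each other. Since they are first class, their brackets also preserve the ideal that defines $\approx$. Hence

$$
\{\mathcal A,V\}\approx\{\mathcal B,V\}\approx\{\mathcal C,V\}\approx0
$$

for every bosonic and fermionic state, at all orders in θ.

The graviton vertex is $s^2e^{J/s}$, and the vertex for the gravitino $\psi_i=\epsilon_iu$ is $s\,q(u)e^{J/s}$. The other states are the higher coefficients in $u$.

To compare with [10], set $u=0$, $d=0$, $\gamma^+\theta=0$ and $k^+=\epsilon^+=0$. Then $X(P)$ is a bilinear in the sixteen remaining fermions, with a matrix proportional to $\gamma^\epsilon\gamma^k$. This matrix has rank four, so $X^3=0$. Writing $X=-2R$, we obtain

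$$
V=(s^2-2sR+2R^2)\,e^{k\cdot x}.
$$

This is the form of the graviton vertex of [10], which was recovered in [8] with a Fierz rearrangement. Formula (5.5) requires none of these kinematic restrictions.

## 6. Discussions

Equations (3.5), (3.9) and (4.2) replace the recursion of [8] by explicit expressions for all states and all orders in θ. They give in particular the superfields $h_\alpha{}^a$, $h_\alpha{}^\beta$ and $\Omega_{\alpha ab}$ of the ghost number one vertex [4]. Together with (5.2), they supply the single-particle input for component evaluations of the correlators in [5].

The results concern linearized plane waves with nonzero momentum and their superpositions. The invariance of (5.5) has been proved at the level of Poisson brackets. We have shown that the bounds of section 4.2 are attained for the field strengths, $\Omega_{abc}$, $h_a{}^\beta$ and $h_{ab}$, and have not decided this for the other components.

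It would be interesting to use the Gaussians as seeds for multiparticle superfields. Another question is whether (5.5), with the pure spinor Lorentz generator added to $J$, is related to the non-minimal ghost number zero vertex of [5].

## Appendix A. Gamma matrix conventions

We take $\{\gamma^a,\gamma^b\}=2\eta^{ab}$. The charge conjugation matrix is implicit in the bilinears $(\theta_1\cdots\theta_2)$. For anticommuting spinors,

$$
(\theta_1\gamma^{a_1}\cdots\gamma^{a_p}\theta_2)=(-1)^p(\theta_2\gamma^{a_p}\cdots\gamma^{a_1}\theta_1).
$$

The 11D Fierz identity is

$$
(\lambda\gamma^{ab}\lambda)\gamma_a\lambda+(\lambda\gamma_a\lambda)\gamma^{ab}\lambda=0 .
\tag{A.1}
$$

On $S$, the $\gamma_i$ are self-adjoint for $\langle\ ,\ \rangle$. For anticommuting spinors $\langle\eta_1,\eta_2\rangle=-\langle\eta_2,\eta_1\rangle$, so $\langle\eta,\gamma_{i_1\dots i_p}\eta\rangle=0$ for $p=0,1,4,5$. The gamma matrix of a nonzero null vector has equal kernel and image. In particular, $S_+$ and $\bar\gamma S_+$ are isotropic.

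With $\hat H=H_{abcd}\gamma^{abcd}=24\gamma^k\hat c$, we have

$$
\mathcal T_a=\tfrac1{576}\big(3\hat H\gamma_a-\gamma_a\hat H\big)=\tfrac1{24}\big(3\gamma^k\hat c\gamma_a-\gamma_a\gamma^k\hat c\big).
\tag{A.2}
$$

Wedge products are normalized as $(a\wedge b)_{ij}=2a_{[i}b_{j]}$ and $(a\wedge B)_{ijl}=3a_{[i}B_{jl]}$.

## Appendix B. The components of $F$

### B.1. Graviton

Let $W_7$ be the orthogonal complement of ε and $\bar\epsilon$ in $W$, with indices $I$. Set $u=0$ and $\xi=\bar\gamma\rho$, so that $\Phi=F(\rho)$. For $w\in W_7$, the vector $z=\bar\epsilon+w-\frac12w^2\epsilon$ is null, with $s=1$ and $X(z)=w\cdot v$. Writing $f=F^e$, equation (3.8) becomes

$$
f(\bar\epsilon,\bar\epsilon)+2f(\bar\epsilon,w)+\big[f(w,w)-w^2f(\epsilon,\bar\epsilon)\big]-w^2f(\epsilon,w)+\tfrac14(w^2)^2f(\epsilon,\epsilon)=e^{w\cdot v}.
$$

Degrees 0 and 1 in $w$ give $f(\bar\epsilon,\bar\epsilon)=1$ and $f(\bar\epsilon,w)=\frac12w\cdot v$.

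Apply the seven-dimensional Laplacian in $w$ once at degrees 2 and 3, and twice at degree 4. Using tracelessness, $f_{II}=-2f(\epsilon,\bar\epsilon)$, we get

$$
-18f(\epsilon,\bar\epsilon)=v^2,\qquad-18f(\epsilon,w)=v^2\,w\cdot v,\qquad126f(\epsilon,\epsilon)=(v^2)^2 .
$$

The degree 2 equation then fixes $f(w,w)$. This proves the first line of (3.9).

### B.2. Gravitino

For general ξ and $u=0$, we have $e_{ij}=e^\kappa f_{ij}(v)$. Direct differentiation gives

$$
\eta\cdot\partial_\xi\kappa+\tfrac12\langle\eta,\xi\rangle=\langle\eta,\bar\gamma\rho\rangle,\qquad \eta\cdot\partial_\xi v_I=\langle\eta,\gamma_I\rho\rangle .
$$

Equations (3.2) and (3.4) therefore imply

$$
\gamma_{(i}F^\psi_{j)}=\Big(f_{ij}\bar\gamma+\frac{\partial f_{ij}}{\partial v^I}\gamma^I\Big)\rho .
$$

Contracting with $\gamma^i$ turns the left-hand side into $\frac{11}2F^\psi_j$. On the right, write $\gamma_j=\tilde\gamma_j+\epsilon_j\bar\gamma+\bar\epsilon_j\gamma^\epsilon$, where $\tilde\gamma_j$ is the part along $W_7$. Use $\gamma^\epsilon\rho=0$ and $\gamma^\epsilon\bar\gamma\rho=2\rho$.

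At orders 1, 3, 5 and 7, the two terms contribute as follows, with all matrices acting on ρ:

$$
\begin{aligned}
&[2\epsilon_j]+[\tfrac72\epsilon_j]=\tfrac{11}2\epsilon_j,\\
&\big[v_j+\tfrac12\epsilon_j\gamma^v\bar\gamma\big]+\big[\tfrac72v_j+\tfrac12\gamma^v\tilde\gamma_j-\tfrac19\gamma_j\gamma^v\big]=\tfrac{11}2\big(v_j-\tfrac19\gamma_j\gamma^v\big),\\
&\big[\tfrac12v_j\gamma^v\bar\gamma-\tfrac1{18}v^2\gamma_j\bar\gamma\big]-\big[\tfrac19(v_j\bar\gamma\gamma^v+v^2\bar\epsilon_j)+\tfrac1{18}v^2(\bar\gamma\tilde\gamma_j+7\bar\epsilon_j)\big]=-\tfrac{11}{18}\big(v_j\bar\gamma\gamma^v+v^2\bar\epsilon_j\big),\\
&\big[-\tfrac1{18}v^2\bar\epsilon_j\gamma^v\bar\gamma\big]+\big[\tfrac2{63}v^2\bar\epsilon_j\bar\gamma\gamma^v\big]=\tfrac{11}{126}v^2\bar\epsilon_j\bar\gamma\gamma^v .
\end{aligned}
$$

Dividing by $\frac{11}2$ proves the second line of (3.9).

### B.3. Three-form

The definition of $F$ gives $mF^{(m)}=\delta(\bar\gamma\rho)F^{(m-1)}$, so

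$$
F^{c\,(m)}_{ijl}=-\frac3m\big\langle\bar\gamma\rho,\gamma_{[ij}F^{\psi\,(m-1)}_{l]}\big\rangle .
$$

The decomposition of $\gamma_j$ above and the symmetry rules of Appendix A yield

$$
\begin{aligned}
\langle\bar\gamma\rho,\gamma_{ij}\rho\rangle&=-2B_{ij},\\
\langle\bar\gamma\rho,\gamma_{ijl}\gamma^v\rho\rangle&=-2\,(v\wedge B+\bar\epsilon\wedge\epsilon\wedge b)_{ijl},\\
\langle\bar\gamma\rho,\gamma_{ij}\bar\gamma\gamma^v\rho\rangle&=4\,(\bar\epsilon\wedge b)_{ij}.
\end{aligned}
$$

Substituting $F^\psi$, we obtain

$$
\begin{aligned}
F^{c\,(2)}&=\epsilon\wedge B,\\
F^{c\,(4)}&=-\tfrac34\big[-\tfrac23v\wedge B+\tfrac29(v\wedge B+\bar\epsilon\wedge\epsilon\wedge b)\big],\\
F^{c\,(6)}&=\tfrac1{18}\big[\tfrac43\bar\epsilon\wedge b\wedge v-\tfrac23v^2\,\bar\epsilon\wedge B\big].
\end{aligned}
$$

The order 8 term vanishes because it contains $\bar\epsilon\wedge\bar\epsilon$. This proves the last line of (3.9).

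As a check, the same recursion applied to the graviton component maps $F^\psi$ back to $F^e$, including the coefficients $-\frac1{18}$, $-\frac19$ and $\frac1{126}$.
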